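\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\widehat T}
\newcommand{\ttau}{\widehat\tau}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\Fp}{\mathcal F_+}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\vp}{\varphi}
\newcommand{\mm}{\mathfrak m_\gamma}
\newcommand{\ww}{\mathfrak w_\gamma}
\newcommand{\jj}{\mathbf j}

\begin{document}
\title[Tied-down occupation times]{Tied-down occupation times without local limit theorems}
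\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a pointwise dual ergodic transformation whose return sequence is regularly varying with index $\g\in(0,1]$ has the tied-down renewal mixing property of Aaronson and Sera, even in its functional form, if and only if it is conditionally rationally weakly mixing. Nothing is assumed about return time processes or about the mixing rates, which turn out to be regular automatically. The condition is verified for weakly mixing transformations with an absolutely regular return time process. Examples show that it cannot be weakened to exactness, and that the equivalence fails for $\g=0$.
\end{abstract}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Throughout, $(X,m,T)$ is a measure preserving transformation of a $\sigma$-finite, non-atomic, Polish measure space. We write $m(f)=\int f\,dm$, $S_n(f)=\sum_{k<n}f\circ T^k$, $\Fp=\{A:0<m(A)<\infty\}$ and $L^1_+=\{f\in L^1(m):f\ge0,\ m(f)>0\}$. The \emph{transfer operator} $\T$ is determined by $m(g\,\T f)=m(f\cdot g\circ T)$. We always use the versions $\T^nf(x)=\int f\,dm_{n,x}$ obtained by disintegration, where $m_{n,x}$ is a probability on $T^{-n}\{x\}$.

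The transformation is \emph{pointwise dual ergodic}, with \emph{return sequence} $a(n)\to\infty$, if
\begin{equation*}\tag{PDE}
\frac1{a(N)}\sum_{n=0}^N\T^nf\longrightarrow m(f)\quad\text{a.e.}\quad\forall\,f\in L^1(m).
\end{equation*}
It is then conservative and ergodic. Sequences will be compared in the strong Ces\`aro sense:
\[
b_n\simeq b_n'\quad\text{means}\quad\sum_{n\le N}|b_n-b_n'|=o(a(N)).
\]
If $a$ is $\g$-regularly varying with $0<\g\le1$, we put $u(n)=\g a(n)/n$ and $u(0)=1$, so that $\sum_{n\le N}u(n)\sim a(N)$. For regular variation we refer to \cite{BGT}.

\subsection*{Distributional limits}
Let $\DD$ be the space of non-decreasing, right continuous functions $\xi:[0,1]\to[0,\infty)$, with the Skorokhod $J_1$ topology. Each $\xi\in\DD$ is the distribution function of a finite measure $d\xi$. The occupation time process of $f\in L^1_+$ is
\[
\Psi_{n,f}(t)=\frac{S_{\lfloor nt\rfloor}(f)}{a(n)}\qquad(0\le t\le1).
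\]
For $0<\g<1$, the functional Darling--Kac theorem \cite{DK,Bi,OS} says that $\Psi_{n,f}$ converges in distribution to $m(f)\mm$. Here the \emph{Mittag-Leffler process} $\mm$ is the inverse of a $\g$-stable subordinator, normalized by $\E\,\mm(1)=1$. We set $\mathfrak m_1(t)=t$. These processes are continuous and, by \cite{Bi}, for $0=t_0<t_1<\dots<t_p$,
\begin{equation}\label{ML}
\E\big(d\mm(t_1)\cdots d\mm(t_p)\big)=\g^p\prod_{i=1}^p(t_i-t_{i-1})^{\g-1}\,dt_1\cdots dt_p.
\end{equation}
The law of the \emph{tied-down Mittag-Leffler process} $\ww$ is given by (see \cite[Proposition C]{AS2})
\begin{equation}\label{tied}
\E\,g(\ww)=\E\int_0^1g(\Delta_t\mm)\,d\mm(t),\qquad \Delta_t\xi(s):=t^{-\g}\xi(ts).
\end{equation}
Its endpoint $W_\g=\ww(1)$ has the size-biased Mittag-Leffler distribution.

\subsection*{Tied-down renewal mixing}
Aaronson and Sera \cite{AS1} introduced the property
\begin{equation*}\tag{TD}
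\T^n\Big(1_C\,g\big(\tfrac{S_n(f)}{a(n)}\big)\Big)\simeq u(n)\,m(C)\,\E\,g(m(f)W_\g)\quad\text{a.e.}
\end{equation*}
for all $C\in\Fp$, $f\in L^1_+$ and $g\in C_B([0,\infty))$. It describes the occupation time up to time $n$ given the position at time $n$. Its functional form is
\begin{equation*}\tag{FTD}
\T^n\big(h\,g(\Psi_{n,f})\big)\simeq u(n)\,m(h)\,\E\,g(m(f)\ww)\quad\text{a.e.}
\end{equation*}
for all $h,f\in L^1_+$ and $g\in C_B(\DD)$.

\subsection*{Conditional rational weak mixing}
Following \cite{AN2,AT}, $T$ is \emph{conditionally rationally weakly mixing} if there are \emph{rates} $v_n\ge0$ with
\begin{equation*}\tag{CRWM}
\sum_{n\le N}|\T^n1_C-m(C)v_n|=o\Big(\sum_{n\le N}v_n\Big)\quad\text{a.e.}\quad\forall\,C\in\Fp.
\end{equation*}
No regularity is required of the rates. Under (PDE) we must have $\sum_{n\le N}v_n\sim a(N)$, and approximation by simple functions gives
\begin{equation}\label{allh}
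\T^nh\simeq m(h)v_n\quad\text{a.e.}\quad\forall\,h\in L^1(m).
\end{equation}
Taking $g\equiv1$ shows that (TD) implies (CRWM). In turn, (CRWM) implies \emph{exactness}, that is, triviality of the tail $\sigma$-algebra. Indeed, if $C$ lies in a tail set and $C'$ in its complement, then $\min(\T^n1_C,\T^n1_{C'})=0$ for all $n$.

\subsection*{Return time processes}
For $\Om\in\Fp$ let $\vp$ be the first return time to $\Om$, let $\tau=T^\vp$ be the induced map, and put $\mu=m(\cdot\,|\,\Om)$ and $\vp_k=\sum_{j<k}\vp\circ\tau^j$. Given a countable partition $\alpha$ of $\Om$, put $\alpha_k=\bigvee_{j<k}\tau^{-j}\alpha$. The partition is \emph{absolutely regular} (weak Bernoulli) if
\[
\beta(n):=\sup_{k\ge1}\sum_{b\in\alpha_k}\|\ttau^{\,k+n}1_b-\mu(b)\|_{L^1(\mu)}\xrightarrow[n\to\infty]{}0.
\]

\subsection*{Earlier work}
Theorem A of \cite{AS1} proves (TD) for $0<\g<1$ when the return time process to some set obeys a conditional local limit theorem, periodic or not. Theorem B there verifies this for weakly mixing $T$ inducing a mixing Gibbs--Markov or AFU map. The sequel \cite[Theorem U]{AS2} proves (FTD), with $h=1_C$, for weakly mixing $T$ with a Gibbs--Markov set. For general pointwise dual ergodic $T$ it gives only an integrated Ces\`aro limit, without absolute values. The passage from local limit theorems to strong Ces\`aro convergence goes back to Garsia and Lamperti \cite{GL} and was carried over to dynamics in \cite{A1,AN2}.

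\section{Results \& examples}

\subsection*{Tied-down renewal mixing}
Our main result replaces the local limit hypothesis by a condition which is both necessary and sufficient.

\begin{thmA}
Let $(X,m,T)$ be pointwise dual ergodic with $\g$-regularly varying return sequence, $0<\g\le1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $T$ is conditionally rationally weakly mixing, for some rates.
\item[(ii)] $\T^nh\simeq m(h)u(n)$ a.e., for every $h\in L^1(m)$.
\item[(iii)] $T$ satisfies {\rm(TD)}.
\item[(iv)] $T$ satisfies {\rm(FTD)}, with exceptional null sets independent of $g$.
\end{enumerate}
\end{thmA}

The implication (ii)$\Rightarrow$(iv) is proved in \S2. It adapts the method of moments of \cite{DK} and \cite[\S3.6]{IET}. The implication (i)$\Rightarrow$(ii) is a Garsia--Lamperti theorem for general transformations. It is proved in \S3 by induction on scales.

\subsection*{A sufficient condition}
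The next theorem needs neither regular variation nor a rate of mixing.

\begin{thmB}
Let $(X,m,T)$ be pointwise dual ergodic, with $T^l$ ergodic for every $l\ge1$ (for example, $T$ weakly mixing). Suppose that for some $\Om\in\Fp$ the induced map has a countable, absolutely regular, one-sided generator $\alpha$, and that $\vp$ is $\alpha$-measurable. Then $T$ is conditionally rationally weakly mixing. In particular, {\rm(FTD)} holds if $a$ is $\g$-regularly varying with $0<\g\le1$.
\end{thmB}

\subsection*{Sharpness}
One might hope that exactness suffices in Theorem A, or that the theorem extends to $\g=0$, where the candidate limit is the size-biased exponential law. Both are false. Recall that $\Om\in\Fp$ is a \emph{Darling--Kac set} if (PDE) holds for $f=1_\Om$ uniformly on $\Om$.

\begin{thmC}
{\rm(i)} For each $0<\g<1$ there is an exact, pointwise dual ergodic transformation with $a(n)\propto n^\g$ which satisfies neither {\rm(CRWM)} nor {\rm(TD)}. It has a Darling--Kac set on which it induces a one-sided Bernoulli shift.

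{\rm(ii)} There is a conditionally rationally weakly mixing renewal shift, with base $\Om$ and slowly varying return sequence, for which no rates $v_n$ and non-constant random variable $W\ge0$ satisfy
\[
\T^n\big(1_\Om\,g(S_n(1_\Om)/a(n))\big)\simeq v_n\,\E\,g(W)\quad\text{a.e.}\quad\forall\,g\in C_B([0,\infty)).
\]
\end{thmC}

Part (i) also shows that the $\alpha$-measurability of $\vp$ cannot be dropped from Theorem B. For invertible, weakly mixing transformations which are not rationally weakly mixing, see \cite{A2}.

\subsection*{Examples: interval maps}
Mixing Gibbs--Markov maps are $\psi$-mixing \cite{AD} and mixing AFU maps are reverse $\phi$-mixing \cite{AN1}. Both properties imply absolute regularity. So (FTD) holds under the hypotheses of \cite[Theorem B]{AS1}, with $\g=1$ now allowed. This covers the non-Markov intermittent maps of \cite[\S1]{AS1}. By Theorem A, (FTD) also holds whenever \cite[Theorem A]{AS1} applies.

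\subsection*{Examples: Markov shifts}
The excursions of an irreducible, recurrent Markov chain from a state are independent, so $\beta\equiv0$. Hence every aperiodic, recurrent, one-sided Markov shift satisfies (CRWM). In particular, every aperiodic, recurrent renewal sequence is \emph{smooth}: $\sum_{n\le N}|u_n-u_{n+1}|=o(\sum_{n\le N}u_n)$. This was left open in \cite{A2}. It needs only Lemma \ref{lin} and the exactness of such shifts.

\subsection*{Examples: inner functions}
Let $Tx=x+\int\frac{d\nu(t)}{t-x}$, where $\nu\ne0$ is a finite singular measure on $\mathbb R$, and let $m$ be Lebesgue measure. It is shown in \cite{A3} that $T$ is pointwise dual ergodic and satisfies (CRWM) with $v_n\propto n^{-1/2}$. Theorem A gives (FTD) with $\g=\frac12$, without any inducing.

\section{Proof of Theorem A}

The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) are clear, and (i)$\Rightarrow$(ii) follows from \eqref{allh} and Theorem \ref{rates} below. We prove (ii)$\Rightarrow$(iv).

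For a continuous symmetric function $\theta$ on $[0,1]^p$ write $\langle\theta,\xi\rangle=\int\theta\,(d\xi)^{\otimes p}$. Insert \eqref{ML} into \eqref{tied} and rescale the variables by $t$. The integral over $t$ factors out as $\int_0^1\g t^{\g-1}dt=1$, and we obtain
\begin{equation}\label{mom}
\E\langle\theta,\ww\rangle=p!\,\g^p\!\!\int\limits_{0<t_1<\dots<t_p<1}\!\!\theta(t)\prod_{i=0}^p(t_{i+1}-t_i)^{\g-1}\,dt\qquad(t_0=0,\ t_{p+1}=1).
\end{equation}
In particular $\E W_\g^p=p!\,\g^p\,\Gamma(\g)^{p+1}/\Gamma((p+1)\g)$, so $W_\g$ has exponential moments.

Let $\chi_0\equiv1,\chi_1,\chi_2,\dots$ enumerate the finite products of the functionals $\xi\mapsto\int t^k\,d\xi(t)$, $k\ge0$. Each has the form $\langle\theta,\cdot\rangle$.

\begin{lemma}\label{method}
Let $\kappa,c,\eps>0$ and $g\in C_B(\DD)$. There are $I,K<\infty$ such that every finite measure $Q(d\xi,d\xi')$ on $\DD\times\DD$ satisfies
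\[
\Big|\int g(\xi')\,dQ-\kappa\,\E g(c\ww)\Big|\le\eps+K\,d_I(Q),
\]
where
\[
d_I(Q):=\int\|\xi-\xi'\|_\infty\wedge1\,dQ+\sum_{i=0}^I\Big|\int\chi_i(\xi)\,dQ-\kappa\,\E\chi_i(c\ww)\Big|.
\]
\end{lemma}

\begin{proof}
The left side never exceeds $\|g\|_\infty(2\kappa+d_I(Q))$. So it suffices to find $I$ for which $d_I(Q)\le1/I$ forces the left side to be at most $\eps$. Suppose there is none, and take a counterexample $Q_I$ for each $I$. Their masses tend to $\kappa$; normalize them to be probabilities.

All joint moments of the variables $\int t^kd\xi$ converge to those for $c\ww$. The limiting variables are dominated by $cW_\g$, so they are determined by their moments. The total masses $\xi(1)$ are tight. Hence $d\xi$ converges in law to $c\,d\ww$ for the weak topology of measures on $[0,1]$.

Weak convergence to a non-atomic measure implies uniform convergence of distribution functions. By Skorokhod's representation theorem, $\xi\to c\ww$ in law in $\DD$. The same holds for $\xi'$, because $\|\xi-\xi'\|_\infty\to0$ in probability. This contradicts the choice of the $Q_I$.
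\end{proof}

Fix $h,f\in L^1_+$. For $B\in\Fp$, the function $\sup_{N\ge1}a(N)^{-1}\sum_{n\le N}\T^n(h+1_B)$ is finite a.e. Intersecting $B$ with one of its sublevel sets gives $A\in\Fp$ and $M$ with
\begin{equation}\label{bdd}
\sum_{n\le N}\T^n(h+1_A)\le Ma(N)\quad\text{on }A,\quad\forall\,N\ge1.
\end{equation}
For $\jj=(j_0,\dots,j_p)\in\Z_+^{p+1}$ put $|\jj|=\sum j_i$ and $u(\jj)=\prod u(j_i)$. Define recursively
\[
R_{(j_0)}=\T^{j_0}h,\qquad R_{(\jj,j)}=\T^j(1_AR_\jj).
\]

\begin{lemma}\label{multi}
Assume {\rm(ii)}. For every $p\ge0$, the functions
\[
\mathcal E_{p,N}=\frac1{a(N)^{p+1}}\sum_{\jj\in[0,N]^{p+1}}\big|R_\jj-m(h)m(A)^pu(\jj)\big|\qquad(N\ge1)
\]
are uniformly bounded on $A$ and tend to $0$ a.e. on $X$.
\end{lemma}

\begin{proof}
For $p=0$ this is (ii) together with \eqref{bdd}. For the inductive step, write $R_{(\jj,j)}-m(h)m(A)^{p+1}u(\jj)u(j)$ as
\[
\T^j\Big(1_A\big(R_\jj-m(h)m(A)^pu(\jj)\big)\Big)+m(h)m(A)^pu(\jj)\big(\T^j1_A-m(A)u(j)\big).
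\]
This gives
\[
\mathcal E_{p+1,N}\le\frac1{a(N)}\sum_{j\le N}\T^j(1_A\mathcal E_{p,N})+\frac{O(1)}{a(N)}\sum_{j\le N}|\T^j1_A-m(A)u(j)|.
\]
Both terms are bounded on $A$ by \eqref{bdd}, and the second tends to $0$ a.e. By (PDE), for each $N_0$ the upper limit of the first is a.e. at most $\int_A\sup_{N\ge N_0}\mathcal E_{p,N}\,dm$. This tends to $0$ as $N_0\to\infty$ by bounded convergence.
\end{proof}

\begin{lemma}\label{moments}
Assume {\rm(ii)}. For every $i$,
\[
\T^n\big(h\,\chi_i(\Psi_{n,1_A})\big)\simeq u(n)\,m(h)\,\E\chi_i(m(A)\ww)\quad\text{a.e.}
\]
\end{lemma}

\begin{proof}
The case $i=0$ is (ii). Let $\chi_i=\langle\theta,\cdot\rangle$ with $p\ge1$ variables. We have $d\Psi_{n,1_A}=a(n)^{-1}\sum_{k<n}1_A\circ T^k\,\delta_{(k+1)/n}$. Expand the $p$-fold product, order the times as $k_1\le\dots\le k_p$, and put $\jj=(k_1,k_2-k_1,\dots,n-k_p)$. Then
\begin{equation}\label{expand}
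\T^n\big(h\langle\theta,\Psi_{n,1_A}\rangle\big)=\frac1{a(n)^p}\sum_{|\jj|=n}c_n(\jj)R_\jj.
\end{equation}
Here $|c_n(\jj)|\le p!\|\theta\|_\infty$, and $c_n(\jj)=p!\,\theta\big(\frac{k_1+1}n,\dots,\frac{k_p+1}n\big)$ when $\min_l j_l\ge1$.

If $|\jj|=n$, some coordinate $j_l$ is at least $n/(p+1)$, and for it $u(j_l)=O(u(n))$. Summing freely over the other coordinates shows that, for $\eps<1/(p+1)$,
\begin{equation}\label{edge}
\limsup_{n\to\infty}\frac1{u(n)a(n)^p}\sum_{|\jj|=n,\ \min j_l<\eps n}u(\jj)=O(\eps^\g).
\end{equation}
On the remaining terms,
\[
\frac{u(\jj)}{u(n)a(n)^p}=\frac{\g^p}{n^p}\prod_{l=0}^p\frac{u(j_l)}{u(n)}\sim\frac{\g^p}{n^p}\prod_{l=0}^p\Big(\frac{j_l}n\Big)^{\g-1}
\]
uniformly, so these terms form a Riemann sum for \eqref{mom}. Therefore
\begin{equation}\label{riemann}
\frac1{u(n)a(n)^p}\sum_{|\jj|=n}c_n(\jj)u(\jj)\longrightarrow\E\langle\theta,\ww\rangle.
\end{equation}
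Let $b_n$ be the absolute error made on replacing $R_\jj$ by $m(h)m(A)^pu(\jj)$ in \eqref{expand}. By Lemma \ref{multi},
\[
\sum_{N/2<n\le N}b_n=O(a(N)\mathcal E_{p,N})=o(a(N))\quad\text{a.e.}
\]
Since $\g>0$, summing over dyadic blocks gives $b_n\simeq0$. Now apply \eqref{riemann}.
\end{proof}

\begin{proof}[Completion of the proof of Theorem A]
Put $r=m(f)/m(A)$ and $D_n=\|\Psi_{n,f}-r\Psi_{n,1_A}\|_\infty\wedge1$. Fix $\eps>0$. By Hopf's ratio ergodic theorem, the sets
\[
G_L=\big[\,|S_k(f)-rS_k(1_A)|\le\eps S_k(1_A)+L\ \ \forall\,k\,\big]
\]
increase to $X$ mod $m$ as $L\to\infty$. On $G_L$ we have $D_n\le\eps\Psi_{n,1_A}(1)+L/a(n)$. By Lemma \ref{moments} and (PDE),
\[
\limsup_{N\to\infty}\frac1{a(N)}\sum_{n\le N}\T^n(hD_n)\le\eps\,m(h)m(A)\,\E W_\g+m(h1_{X\setminus G_L})\quad\text{a.e.}
\]
Hence $\T^n(hD_n)\simeq0$ a.e.

Let $Q_{n,x}$ be the image of the measure $u(n)^{-1}h\,dm_{n,x}$ under $(r\Psi_{n,1_A},\Psi_{n,f})$. Take $\kappa=m(h)$ and $c=m(f)$ in Lemma \ref{method}. We have shown that, outside a single null set, $u(n)d_I(Q_{n,x})\simeq0$ for all $I$. Multiply the inequality of Lemma \ref{method} by $u(n)$, sum over $n\le N$, and divide by $a(N)$. Letting $N\to\infty$ and then $\eps\to0$ gives (FTD) for every $g$.
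\end{proof}

\subsection*{Remark about mixing}
The same computation removes the Gibbs--Markov hypothesis from the last part of \cite[Theorem U]{AS2}.

\begin{proposition}
Let $a$ be $\g$-regularly varying with $0<\g\le1$, let $A\in\Fp$, and let $h\in L^1_+$ be bounded. Suppose that $\T^n1_A/u(n)\to m(A)$ and $\T^nh/u(n)\to m(h)$ uniformly on $A$. Then, for every $g\in C_B(\DD)$,
\[
\frac1{u(n)}\T^n\big(h\,g(\Psi_{n,1_A})\big)\longrightarrow m(h)\,\E g(m(A)\ww)\quad\text{uniformly on }A.
\]
\end{proposition}

\begin{proof}
By positivity of $\T$, for fixed $p$ the ratio $R_\jj/u(\jj)$ is uniformly bounded on $A$. It tends to $m(h)m(A)^p$ uniformly on $A$ as $\min j_l\to\infty$. So \eqref{expand}--\eqref{riemann} give the assertion with $\chi_i$ in place of $g$. Apply Lemma \ref{method} with $\xi'=\xi$.
\end{proof}

\section{Regularity of the rates}

\begin{theorem}\label{rates}
Let $(X,m,T)$ be pointwise dual ergodic with $\g$-regularly varying return sequence, $0<\g\le1$. If {\rm(CRWM)} holds with rates $v_n$, then $v_n\simeq u(n)$.
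\end{theorem}

Regular variation controls only the partial sums of $v$, and we must exclude oscillation on all scales between $1$ and $n$. We show that $v$ is almost invariant under convolution with a measure which dominates a copy of $v$ at a smaller scale. This lets us carry a density bound from one scale to the next without loss.

\subsection*{Notation}
Sequences are indexed by $\Z$; the rates and the return time distributions vanish on the negative integers. Write $z^{[\la]}_n=e^{-\la n}z_n$ and $\widehat z(t)=\sum_nz_ne^{int}$. Note that $(y*z)^{[\la]}=y^{[\la]}*z^{[\la]}$. We may assume $v_0>0$. For $\la>0$ put
\[
V(\la)=\|v^{[\la]}\|_1,\qquad w^\la=v^{[\la]}/V(\la).
\]
By Karamata's theorem, $V(\la)\sim\Gamma(1+\g)a(1/\la)$ as $\la\to0$. Applying \eqref{allh} to $h$ and $\T h$ gives $v_{n+1}\simeq v_n$. By Abel summation,
\begin{equation}\label{smooth}
\|w^\la-\delta_1*w^\la\|_1\xrightarrow[\la\to0]{}0.
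\end{equation}

As in \eqref{bdd}, choose $A\in\Fp$ and $M$ with $\sum_{n\le N}\T^n1_A\le M\sum_{n\le N}v_n$ on $A$ for all $N\ge0$. After rescaling $m$, $v$, $a$ and $M$, we may assume $m(A)=1$. Abel summation and bounded convergence give
\begin{gather}
\sum_ne^{-\la n}\T^n1_A\le MV(\la)\quad\text{on }A,\label{lap}\\
r(\la):=\frac1{V(\la)}\sum_ne^{-\la n}\int_A|\T^n1_A-v_n|\,dm\xrightarrow[\la\to0]{}0.\notag
\end{gather}
Finally, put $b=1-2^{-\g/2}\in(0,1)$.

\begin{lemma}\label{inv}
There are $c,\rho_0\in(0,1)$ such that, whenever $0<\la\le\rho\le\rho_0$, there is a sequence $p\ge0$ with $\|p\|_1\le1$ and
\begin{enumerate}
\item[(a)] $\|(cw^\rho-p)_+\|_1\le cb/4$;
\item[(b)] $\|w^\la-p*w^\la\|_1\le\eta(\la,\rho):=2r(\la)+\dfrac{V(\rho)}{cV(\la)}$.
\end{enumerate}
\end{lemma}

Note that $\eta(\la,R\la)\to c^{-1}R^{-\g}$ as $\la\to0$, for each $R\ge1$.

\begin{proof}
Let $\vp_k$ be the $k$-th return time to $A$, with $\vp_0=0$, and put $\nu_k(n)=m(A\cap[\vp_k=n])$. If $n=\vp_i(x)$, then either $i<k$, or the orbit of $x$ has a well defined visit to $A$ lying $k$ visits before time $n$. Decomposing according to the time $n-j$ of this visit,
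\[
\int_A\T^n1_A\,dm=\sum_{i<k}\nu_i(n)+\sum_{j=0}^n\int_{A\cap[\vp_k=j]}\T^{n-j}1_A\,dm.
\]
Replace each $\T^l1_A$ by $v_l$, multiply by $e^{-\la n}$, and sum the absolute errors. The sets $[\vp_k=j]$ are disjoint, so each side contributes at most $r(\la)V(\la)$. Thus
\begin{equation}\label{nuk}
\|v^{[\la]}-\nu_k^{[\la]}*v^{[\la]}\|_1\le2r(\la)V(\la)+k\qquad(k\ge0).
\end{equation}
Next, $\sum_i\nu_i(n)=\int_A\T^n1_A\,dm$. Also, using \eqref{lap} twice,
\[
\sum_{i\ge0}(i+1)\|\nu_i^{[\rho]}\|_1=\sum_{0\le j\le n}e^{-\rho n}m(A\cap T^{-j}A\cap T^{-n}A)\le M^2V(\rho)^2.
\]
Hence, for every $K\ge1$,
\begin{equation}\label{trunc}
\Big\|w^\rho-\frac1{V(\rho)}\sum_{i<K}\nu_i^{[\rho]}\Big\|_1\le r(\rho)+\frac{M^2V(\rho)}K.
\end{equation}
Put $L=8M^2/b$ and $c=1/(L+1)$. Choose $\rho_0$ so that $V(\rho)\ge1$ and $r(\rho)\le b/8$ for $\rho\le\rho_0$. Take $K=\lceil LV(\rho)\rceil\le V(\rho)/c$ and
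\[
p=\frac1K\sum_{i<K}\nu_i^{[\la]}\ \ge\ \frac c{V(\rho)}\sum_{i<K}\nu_i^{[\rho]}.
\]
Then (a) follows from \eqref{trunc}, and (b) follows by averaging \eqref{nuk} over $k<K$.
\end{proof}

\begin{lemma}\label{fourier}
Let $\omega(J,\la)=\sup_{J\la\le|t|\le\pi}|\widehat{w^\la}(t)|$ and $\omega(J)=\limsup_{\la\to0}\omega(J,\la)$. Then $\omega(J)\to0$ as $J\to\infty$.
\end{lemma}

\begin{proof}
As $\rho\to0$, the Laplace transform $V((1+s)\rho)/V(\rho)$ of the law of $\rho n$ under $w^\rho$ tends to $(1+s)^{-\g}$. So $|\widehat{w^\rho}(\rho)|\to|1-i|^{-\g}=1-b$. After decreasing $\rho_0$, we have
\[
\sum_nw_n^\rho(1-\cos n\rho)\ge3b/4\qquad(\rho\le\rho_0).
\]
Let $J\ge1$ and $J\la\le|t|\le\rho_0$, and apply Lemma \ref{inv} with $\rho=|t|$. By (a),
\[
|1-\widehat p(t)|\ge\sum_np_n(1-\cos nt)\ge\frac{3cb}4-\frac{2cb}4=\frac{cb}4.
\]
By (b) and the monotonicity of $V$, it follows that $|\widehat{w^\la}(t)|\le\frac4{cb}\eta(\la,J\la)$. For $\rho_0\le|t|\le\pi$, \eqref{smooth} shows that $\widehat{w^\la}(t)\to0$ uniformly. Thus $\omega(J)\le4c^{-2}b^{-1}J^{-\g}$.
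\end{proof}

For $H>0$, measure the concentration of $w^\la$ by its excess mass
\[
e_H(\la)=\sum_n(w^\la_n-H\la)_+.
\]

\begin{lemma}\label{deconv}
Let $R\ge1$ and $R\la\le\rho_0$, and suppose that $e_H(R\la)\le\frac14$. Then there is $q\ge0$ with
\[
\|q\|_1\le1,\qquad\|q\|_2^2\le2HR\la,\qquad\|w^\la-q*w^\la\|_1\le\tfrac2c\,\eta(\la,R\la).
\]
\end{lemma}

\begin{proof}
Take $p$ from Lemma \ref{inv} with $\rho=R\la$. Put $p'=\min(p,cw^\rho,cH\rho)$ and $p''=p-p'$. Then
\[
\|p'\|_1\ge c-\frac{cb}4-\frac c4\ge\frac c2,\qquad\sum_{j\ge0}\|p''\|_1^j\le\frac1{\|p'\|_1}\le\frac2c.
\]
So $q=\sum_{j\ge0}(p'')^{*j}*p'$ satisfies $\|q\|_1\le1$ and $\|q\|_\infty\le2H\rho$, which gives the $\ell^2$ bound. The last estimate follows from (b) and the identity
\[
w^\la-q*w^\la=\sum_{j\ge0}(p'')^{*j}*(w^\la-p*w^\la).\qedhere
\]
\end{proof}

\begin{lemma}\label{induct}
There is $H$ such that $e_H(\la)\le\frac14$ for all $\la>0$.
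\end{lemma}

\begin{proof}
Choose $R>1$ with $2c^{-2}R^{-\g}<\frac18$, and then $J$ with $R\,\omega(J)^2<\frac18$. Choose $\la_0\le\min(\rho_0/R,1/J)$ so that
\[
\tfrac2c\,\eta(\la,R\la)\le\tfrac18\quad\text{and}\quad R\,\omega(J,\la)^2\le\tfrac18\qquad(\la\le\la_0).
\]
None of these choices involves $H$. Put $H=1/\la_0\ge J$. For $\la\ge\la_0$ we have $H\la\ge1$, so $e_H(\la)=0$. By induction, it remains to show that $e_H(\la)\le\frac14$ whenever $\la<\la_0$ and $e_H(R\la)\le\frac14$.

Take $q$ from Lemma \ref{deconv}. Write $q*w^\la=y+z$, where $\widehat y$ and $\widehat z$ are the restrictions of $\widehat q\,\widehat{w^\la}$ to $|t|\le J\la$ and to $J\la<|t|\le\pi$. Fourier inversion and Parseval's identity give
\[
\|y\|_\infty\le\frac{J\la}\pi\le\frac{H\la}2,\qquad\|z\|_2^2\le\omega(J,\la)^2\|q\|_2^2\le\frac{H\la}4.
\]
Since $(s-\frac{H\la}2)_+\le s^2/(2H\la)$ for $s\ge0$, we conclude that
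\[
e_H(\la)\le\|w^\la-q*w^\la\|_1+\sum_n\Big(|z_n|-\frac{H\la}2\Big)_+\le\frac18+\frac18.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{rates}]
Fix $H$ as in Lemma \ref{induct}. Now let $R,J\ge1$ and $\zeta>0$ be arbitrary, and let $\la=1/N$ with $N$ large. Take $q$ from Lemma \ref{deconv}. For $0\le j\le\zeta N$, Parseval's identity gives
\[
\|q*w^\la*(\delta_0-\delta_j)\|_2\le\sqrt{2HR/N}\,\max\big(J\zeta,\,2\omega(J,\la)\big).
\]
By Lemma \ref{deconv} and the Cauchy--Schwarz inequality,
\[
\limsup_{N\to\infty}\max_{0\le j\le\zeta N}\sum_{n=0}^N|w^\la_n-w^\la_{n-j}|\le4c^{-2}R^{-\g}+2\sqrt{HR}\,\max\big(J\zeta,\,2\omega(J)\big).
\]
Let $\zeta\to0$, then $J\to\infty$, then $R\to\infty$; the right side tends to $0$. Since $V(\la)(w^\la_n-w^\la_{n-j})=e^{-\la n}(v_n-e^{\la j}v_{n-j})$ and $V(1/N)=O(a(N))$, we obtain
\begin{equation}\label{shift}
\lim_{\zeta\to0}\ \limsup_{N\to\infty}\ \max_{0\le j\le\zeta N}\frac1{a(N)}\sum_{n=0}^N|v_n-v_{n-j}|=0.
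\end{equation}
Let $\bar v_n$ be the average of $v_{n-j}$ over $0\le j\le\zeta N$. By regular variation,
\[
\frac{N\bar v_{\lfloor Nt\rfloor}}{a(N)}\xrightarrow[N\to\infty]{}\frac{t^\g-(t-\zeta)_+^\g}\zeta\qquad\text{boundedly on }[0,1].
\]
As $\zeta\to0$, this limit tends to $\g t^{\g-1}$ in $L^1[0,1]$. So \eqref{shift} shows that $Nv_{\lfloor Nt\rfloor}/a(N)\to\g t^{\g-1}$ in $L^1[0,1]$. By Scheff\'e's lemma, the same holds with $u$ in place of $v$. Hence $v_n\simeq u(n)$.
\end{proof}

\section{Proof of Theorem B}

We use Lin's theorem (\cite{L}, \cite[Theorem 1.3.3]{IET}): $T$ is exact if and only if $\|\T^nh\|_1\to0$ for every $h\in L^1(m)$ with $m(h)=0$.

\begin{lemma}\label{lin}
If $T$ is exact and pointwise dual ergodic, then $\T^nh\simeq0$ a.e. whenever $h\in L^1(m)$ and $m(h)=0$.
\end{lemma}

\begin{proof}
Since $|\T^{n+k}h|\le\T^n|\T^kh|$, (PDE) gives $\limsup_N a(N)^{-1}\sum_{n\le N}|\T^nh|\le\|\T^kh\|_1$ a.e. Let $k\to\infty$.
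\end{proof}

The coupling of random walks with absolutely regular increments is due to Berbee \cite{Be}; see also \cite{BdH}. The next lemma is a variant of his results on loss of memory, and we give a direct proof.

\begin{lemma}\label{exact}
Under the hypotheses of Theorem B, $T$ is exact.
\end{lemma}

\begin{proof}
Let $D$ be a tail set. There are sets $D_j$, $j\in\Z$, with $D_0=D$ and $D_j=T^{-1}D_{j+1}$ mod $m$. Put $\Theta=(1_{D_j})_{j\in\Z}:X\to\{0,1\}^\Z$, and let $\mathsf S$ be the left shift. Then $\Theta=\mathsf S\Theta\circ T$, and so $\Theta=\mathsf S^{\vp_k}\Theta\circ\tau^k$ on $\Om$.

Choose $n$, then $n'>n$, then $M$, so that each of $\beta(n)$, $\mu(\vp_n\ge n')$ and $\mu(\vp_{n'}>M)$ is less than $\frac16$. Fix $k$. Under $\mu$, the laws of $(\alpha_k(x),\tau^{k+n}x)$ and $(\alpha_k(x),\tau^{k+n'}x)$ are both within $\beta(n)$, in norm, of the same product measure. So there is a pair $(x,x')$, each of law $\mu$, such that with probability at least $\frac12$,
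\begin{gather*}
\alpha_k(x)=\alpha_k(x'),\qquad\tau^{k+n}x=\tau^{k+n'}x',\\
l:=\vp_{n'}(\tau^kx')-\vp_n(\tau^kx)\in[1,M].
\end{gather*}
On this event $\vp_k(x)=\vp_k(x')$, and hence $\Theta(x')=\mathsf S^l\Theta(x)$.

Since $\alpha$ generates, for fixed $J$ the word $\Theta|_{[-J,J]}$ agrees with an $\alpha_k$-measurable function outside a set whose measure tends to $0$ as $k\to\infty$. Therefore
\[
\mu\big(\exists\,l\in[1,M]:\ \Theta=\mathsf S^l\Theta\text{ on }[-J,J]\big)\ge\tfrac12\qquad\forall\,J.
\]
Letting $J\to\infty$, we find $l\ge1$ for which the $T$-invariant set $[\Theta=\mathsf S^l\Theta]$ has positive, hence full, measure. Then $T^{-l}D=D$, and $D$ is trivial because $T^l$ is ergodic.
\end{proof}

\begin{proof}[Proof of Theorem B]
Normalize $m(\Om)=1$. For $x\in\Om$, let $\PP_x$ govern the backward Markov chain $x_0=x,x_1,x_2,\dots$ with transition operator $\ttau$, so that $\tau x_{k+1}=x_k$. Let $y_k\in\alpha$ be the atom containing $x_k$, for $k\ge1$. Since $\alpha$ generates, $x$ and $y_1,\dots,y_k$ determine $x_k$. Put
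\[
\sigma_k=\sum_{i=1}^k\vp(y_i),\qquad\mathcal R=\{\sigma_k:k\ge0\},\qquad Z_N=\#(\mathcal R\cap[0,N]).
\]
For $B\subset\Om$ we have $\T^n1_B(x)=\sum_k\PP_x(\sigma_k=n,\ x_k\in B)$. In particular,
\[
z_n(x):=\T^n1_\Om(x)=\PP_x(n\in\mathcal R).
\]

\smallskip\noindent\P1\ \emph{For a.e. $x$, the family $\{Z_N/a(N)\}$ is uniformly integrable under $\PP_x$.}

The sets $A_M=\{x\in\Om:\sum_{n\le N}z_n(x)\le Ma(N)\ \forall\,N\ge1\}$ increase to $\Om$. Write $Z_N=Z_N'+Z_N''$, where $Z_N'$ counts only those $k$ with $x_k\in A_M$. By the Markov property,
\[
\E_x(Z_N')^2\le2Ma(N)\,\E_xZ'_N=O(a(N)^2).
\]
By (PDE), $\E_xZ_N''/a(N)\to m(\Om\setminus A_M)$. Letting $M\to\infty$ proves \P1.

\smallskip\noindent\P2\ \emph{For a.e. $x$ and every bounded measurable $F=F(y_1,y_2,\dots)$,}
\[
\E_x\big(F1_{\mathcal R}(n)\big)\simeq\E_x\big(F1_{\mathcal R}(n+1)\big).
\]

By Lemmas \ref{exact} and \ref{lin}, $z_n\simeq z_{n+1}$ a.e. For a.e. $x$, this also holds at each of the countably many points $x_k$ reached with positive probability. If $F$ is the indicator of a cylinder $[y_1,\dots,y_k]$, then $\E_x(F1_{\mathcal R}(n))=\E_x(F)\,z_{n-\sigma_k}(x_k)$ for $n\ge\sigma_k$, and the claim follows. A general $F$ is a bounded limit in $L^1(\PP_x)$ of linear combinations of such indicators. By \P1, the claim passes to the limit.

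\smallskip\noindent\P3\ \emph{For a.e. pair $(x,x')$, we have $(z_n(x')-z_n(x))_+\simeq0$.}

Let $\beta_x(k)$ be the norm of the difference between the laws of $(y_i)_{i>k}$ under $\PP_x$ and under $\int\PP_x\,d\mu$. Then $\int\beta_x(k)\,d\mu\le\beta(k)$, and $\beta_x(k)$ is non-increasing in $k$. So $\beta_x(k)\to0$ for a.e. $x$.

Given typical $x,x'$ and $\eps>0$, there are therefore $k$, $M$ and a coupling $(y,y')$ of $\PP_x$ and $\PP_{x'}$ under which
\[
G=\big[\,y_i=y_i'\ \forall\,i>k;\ \ \sigma_k(y)\le M,\ \sigma_k(y')\le M\,\big]
\]
has probability at least $1-\eps$. Let $F_l(y')$ be the conditional probability, given $y'$, of $G\cap[\sigma_k(y)-\sigma_k(y')=l]$. Put $F=\sum_{|l|\le M}F_l\le1$. For $n\ge M$, using \P2,
\[
z_n(x)\ge\sum_{|l|\le M}\E_{x'}\big(F_l1_{\mathcal R}(n-l)\big)\simeq\E_{x'}\big(F1_{\mathcal R}(n)\big).
\]
Hence
\[
\limsup_{N\to\infty}\frac1{a(N)}\sum_{n\le N}(z_n(x')-z_n(x))_+\le\sup_N\E_{x'}\Big((1-F)\frac{Z_N}{a(N)}\Big).
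\]
Since $\E_{x'}(1-F)\le\eps$, the right side tends to $0$ with $\eps$, by \P1. This proves \P3.

\smallskip
Fix a typical $x'$ and put $v_n=z_n(x')$. Define on $X$
\[
d=\limsup_{N\to\infty}\frac1{a(N)}\sum_{n\le N}(v_n-\T^n1_\Om)_+.
\]
Then $0\le d\le1$, and $d=0$ a.e. on $\Om$ by \P3. By Lemma \ref{lin}, $d$ is unchanged when $\T^n$ is replaced by $\T^{n+1}$. So Jensen's inequality and Fatou's lemma for bounded sequences give $d\le\T d$.

Since $\sum_{n<N}\T^n(\T d-d)\le1$, (PDE) forces $\T d=d$. Thus $\int_{T^{-n}\Om}d\,dm=\int_\Om d\,dm=0$ for all $n$, and $d=0$ a.e. on $X$. Both $\sum_{n\le N}v_n$ and $\sum_{n\le N}\T^n1_\Om$ are asymptotic to $a(N)$, so $\T^n1_\Om\simeq v_n$ a.e. Applying Lemma \ref{lin} to $1_C-m(C)1_\Om$ gives (CRWM).
\end{proof}

\section{Proof of Theorem C}

We use two standard facts. First, suppose that $\xi_0,\xi_1,\dots$ are independent, identically distributed and $\N$-valued, and that $\PP(\xi_0>t)$ is $(-\g)$-regularly varying with $0\le\g<1$. Then (\cite[XIV.3]{F})
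\begin{equation}\label{feller}
U(t):=\sum_{k\ge0}\PP(\xi_0+\dots+\xi_{k-1}\le t)\sim\frac1{\Gamma(1+\g)\Gamma(1-\g)\,\PP(\xi_0>t)}.
\end{equation}
Second, a conservative, ergodic transformation with a Darling--Kac set is pointwise dual ergodic \cite[Proposition 3.7.5]{IET}.

\subsection*{Proof of (i)}
We lengthen the long excursions of a renewal process by a vanishing proportion, so as to align them with arithmetic progressions on many scales. This does not affect the asymptotics of the partial sums, but it concentrates the returns on a sparse set of times.

Let $\Om=\N^{\Z_+}$, with shift $\tau$ and coordinates $\xi_j$. Let $\mu$ be the product measure with $\mu(\xi_j\ge n)=n^{-\g}$. Put $a(t)=t^\g/(\Gamma(1+\g)\Gamma(1-\g))$.

\subsubsection*{Choice of parameters}
Set $H_0=1$, and carry out the following for $s=1,2,\dots$ in turn. For $0<\eta<1$ and $G\in s\N$, consider the disjoint union
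\[
B(G)=\bigcup_{j\ge0}\Big[\,G\le\xi_j<2G,\ \ \xi_0+\dots+\xi_{j-1}\le\frac{\eta G}{2s}\,\Big].
\]
If $C$ is a cylinder whose symbols have sum $K$, then for large $G$,
\[
\mu(B(G)\,|\,C)=(1-2^{-\g})G^{-\g}\,U\Big(\frac{\eta G}{2s}-K\Big)\xrightarrow[G\to\infty]{}\theta:=(1-2^{-\g})\,a\Big(\frac\eta{2s}\Big).
\]
Hence $\mu(B(G)\cap C)\to\theta\mu(C)$ for every measurable $C$.

Since $\theta\propto\eta^\g$ and $\g<1$, we can fix $\eta=\eta_s$ so small that $M_s=\lceil2s/\theta\rceil$ satisfies $2M_s\eta_s\le1/s$. Choose $G_{s,1},\dots,G_{s,M_s}\in s\N$ successively, with
\[
G_{s,1}>\max(sH_{s-1},s/\eta_s),\qquad G_{s,i+1}\ge2G_{s,i},
\]
and so large that each $B(G_{s,i})$ covers a proportion at least $\theta/2$ of the set left uncovered by its predecessors. Then
\begin{equation}\label{cover}
\mu\Big(\bigcup_iB(G_{s,i})\Big)\ge1-(1-\theta/2)^{M_s}\ge1-e^{-s}.
\end{equation}
Put $I_{s,i}=[G_{s,i},2G_{s,i})$ and $L_{s,i}=G_{s,i}/s$. The periodic set
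\[
E_s=\Z\cap\bigcup_i\big([0,\eta_sL_{s,i}]+L_{s,i}\Z\big)
\]
has density at most $2M_s\eta_s\le1/s$. So we can choose $N_s\ge s$ with
\begin{equation}\label{sparse}
\sum_{n\le N_s}u(n)1_{E_s}(n+t)\le\frac{2a(N_s)}s\qquad\forall\,t\in\Z.
\end{equation}
Finally, choose $H_s>\max(N_s,2G_{s,M_s})$.

\subsubsection*{The tower}
Let $r_s=\min\{j\ge0:\xi_j\ge H_s\}$, which is finite a.s. We define $\phi:\Om\to\N$, writing $\phi_k=\sum_{j<k}\phi\circ\tau^j$ and $t_s=\phi_{r_s}$.
\begin{itemize}
\item If $\xi_0$ lies in no $I_{s,i}$, then $\phi=\xi_0$.
\item If $\xi_0\in I_{s,i}$, then $\phi$ is the unique integer in $[\xi_0,\xi_0+L_{s,i})$ for which $L_{s,i}$ divides $t_s$.
\end{itemize}
The definition is not circular. Induction on $r\ge1$ shows that on $[r_s=r]$ it defines $\phi$ as a function of $\xi_0,\dots,\xi_{r-1}$. Indeed, on this set $\xi_0\in I_{s',i}$ forces $s'\le s$ and $r_{s'}\le r$, while $r_s\circ\tau^j=r-j$ for $1\le j<r$. Observe that
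\begin{equation}\label{clock}
t_s=\phi_k+t_s\circ\tau^k\qquad\text{whenever }\xi_0,\dots,\xi_{k-1}<H_s.
\end{equation}
Let $(X,m,T)$ be the Kakutani skyscraper over $(\Om,\mu,\tau)$ with height $\phi$, and identify $\Om$ with its base. It is conservative and ergodic.

\subsubsection*{Pointwise dual ergodicity}
Put $n^+=n+L_{s,i}$ for $n\in I_{s,i}$, and $n^+=n$ for all other $n$. Then $\xi_0\le\phi\le\xi_0^+\le2\xi_0$ and $n^+\sim n$. On $\Om$,
\[
\sum_{n\le N}\T^n1_\Om=\sum_k\ttau^k1_{[\phi_k\le N]}
\]
lies between the renewal functions of the independent sequences $(\xi_j^+)$ and $(\xi_j)$. By \eqref{feller}, both are asymptotic to $a(N)$. So $\Om$ is a Darling--Kac set, and (PDE) holds.

\subsubsection*{Exactness}
The functions $\T^l1_C$, with $l\ge0$ and $C\subset\Om$ a cylinder, span a dense subspace of $L^1(m)$. By Lin's theorem, it suffices to show that
\begin{equation}\label{forget}
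\big\|\T^{n+l}1_C/\mu(C)-\T^n1_\Om\big\|_1\xrightarrow[n\to\infty]{}0.
\end{equation}
Let $C$ have length $k$ and symbol sum $K$, and take $s$ with $H_s>K$. Under $\mu(\cdot\,|\,C)$, and also under $\mu$, the variables $t_s$, $\xi_{r_s}$ and $\tau^{r_s+1}\omega$ are independent, and the last has law $\mu$. Let $\kappa$ be the law of $\xi_{r_s}$ restricted to $[H_s,G_{s+1,1})$. It is the same in both cases, it is decreasing on its support, and
\[
\|\kappa\|_1\ge1-s^{-\g},\qquad\|\kappa\|_\infty\le1/H_s.
\]
When $\xi_{r_s}<G_{s+1,1}$, the orbit of $\omega$ reaches $\tau^{r_s+1}\omega$ at time $t_s+\xi_{r_s}$. Let $q^C$ be the convolution of $\kappa$ with the law of $t_s$ under $\mu(\cdot\,|\,C)$, and define $q^\Om$ likewise using $\mu$. Then
\[
\limsup_{n\to\infty}\Big\|\T^n1_C/\mu(C)-\sum_{j\le n}q_j^C\,\T^{n-j}1_\Om\Big\|_1\le s^{-\g},
\]
and the same holds with $\Om$ in place of $C$.

On $C$ we have $t_s=\phi_k+t_s\circ\tau^k$ with $\phi_k\le2K$, and $\tau^k$ carries $\mu(\cdot\,|\,C)$ to $\mu$. Therefore
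\[
\|\delta_{-l}*q^C-q^\Om\|_1\le\max_{|j|\le2K+l}\|\delta_j*\kappa-\kappa\|_1\le\frac{2(2K+l)}{H_s}.
\]
So the upper limit in \eqref{forget} is at most $2s^{-\g}+2(2K+l)/H_s$. Let $s\to\infty$.

\subsubsection*{Failure of conditional rational weak mixing}
On the $j$-th piece of $B(G_{s,i})$ we have $t_s\circ\tau^j\in L_{s,i}\Z$ and $0\le\phi_j\le\eta_sL_{s,i}$. By \eqref{clock} and \eqref{cover},
\[
\mu(t_s\in E_s)\ge1-e^{-s}.
\]
Let $Z=\#\{k\ge0:\phi_k\le N_s\}$. Since $N_s<H_s$, \eqref{clock} applies whenever $\phi_k\le N_s$. Hence
\begin{align*}
\int_\Om\sum_{n\le N_s}1_{E_s}(n+t_s)\,\T^n1_\Om\,d\mu&=\sum_k\mu\big(\phi_k\le N_s,\ \phi_k+t_s\circ\tau^k\in E_s\big)\\
&=\int_{[t_s\in E_s]}Z\,d\mu.
\end{align*}
We have $\int Z\,d\mu\sim a(N_s)$. Also $\int Z^2d\mu\le2U(N_s)^2$, by comparison with the renewal process of $(\xi_j)$. By the Cauchy--Schwarz inequality, the displayed integral is asymptotic to $a(N_s)$. Together with \eqref{sparse}, this gives
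\[
\liminf_{s\to\infty}\int_\Om\frac1{a(N_s)}\sum_{n\le N_s}|\T^n1_\Om-u(n)|\,d\mu\ge1.
\]
The integrands are uniformly bounded, because $\Om$ is a Darling--Kac set. So condition (ii) of Theorem A fails, and with it (CRWM) and (TD).\qed

\subsection*{Proof of (ii)}
Consider the renewal shift whose lifetimes take the value $\ell_j=2^{j^2-1}$ with probability $\frac1{j(j+1)}$, for $j\ge1$. It is aperiodic because $\ell_1=1$, so it satisfies (CRWM) by Theorem B. By \eqref{feller}, we may take $a(n)=j$ for $\ell_j\le n<\ell_{j+1}$, which is slowly varying. On $\Om$,
\[
\T^n\big(1_\Om\,g(S_n(1_\Om)/a(n))\big)=v_n(g):=\sum_kg(k/a(n))\,\mu(\vp_k=n).
\]
Suppose that the convergence in the statement holds. Taking $g\equiv1$, we may assume that $v_n=v_n(1)$.

Let $M$ be large, and put $N=\ell_M$ and $J=\lfloor\sqrt M\rfloor$. If $k\le M^2$ and $j\ge J$, then $k\ell_{j-1}<\ell_j$. So the residue of $\vp_k$ modulo $\ell_j$ is the sum of those among the first $k$ lifetimes which are smaller than $\ell_j$. Consequently, the number of these $k$ lifetimes which are at least $\ell_J$ equals $c(\vp_k)$, for a function $c=c_M\ge0$ not depending on $k$. This number is binomial with parameters $k$ and $1/J$, so
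\[
\E|Jc(\vp_k)-k|\le\sqrt{kJ}.
\]
Let $g(y)=e^{-y}$ or $e^{-2y}$. For fixed $\eps>0$ and large $M$,
\begin{multline*}
\sum_{n\le N}\big|v_n(g)-v_n\,g(Jc(n)/a(n))\big|\\
\le\sum_{n:\,a(n)<\eps M}v_n+\sum_{k>M/\eps}\Big(1-\frac1{M+1}\Big)^k+\frac2{\eps M}\sum_{k\le M/\eps}\sqrt{kJ}.
\end{multline*}
The three terms are $O(\eps M)$, $O(Me^{-1/(2\eps)})$ and $O_\eps(M^{3/4})$. So the left side is $o(M)$.

With $Y_n=e^{-Jc(n)/a(n)}$, we deduce that both $\sum_{n\le N}v_n|Y_n-\E e^{-W}|$ and $\sum_{n\le N}v_n|Y_n^2-\E e^{-2W}|$ are $o(M)$. Since $\sum_{n\le N}v_n\sim M$, this forces $\E e^{-2W}=(\E e^{-W})^2$. Hence $W$ is constant.\qed

\end{document}
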